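\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\depth{\operatorname{depth}}
\def\coker{\operatorname{coker}}
\def\im{\operatorname{im}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\Ext{\operatorname{Ext}}
\def\Ann{\operatorname{Ann}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}

\begin{document}
\title[Signs of Hilbert coefficients]{Signs of the Hilbert coefficients\\ of parameter ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sign patterns of the Hilbert coefficients of parameter ideals in local rings of given dimension and depth. In particular, the non-positivity of the first three coefficients in almost Cohen-Macaulay rings does not extend to any later coefficient: these can be arbitrary integers, even in generalized Cohen-Macaulay domains. We also find all homogeneous linear inequalities among $e_1,\dots,e_d$.
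\end{abstract}
\maketitle

\section*{Introduction}

Let $(A,\mm)$ be a noetherian local ring and $I$ an $\mm$-primary ideal. If $M$ is a finitely generated $A$-module of dimension $s$, then $\ell(M/I^nM)$ agrees for $n \gg 0$ with a polynomial
$$P_{I,M}(n) = \sum_{i=0}^s(-1)^ie_i(I,M)\binom{n+s-i-1}{s-i}.$$
The integers $e_i(I,M)$ are the {\it Hilbert coefficients} of $M$, and we write $e_i(I)$ for $e_i(I,A)$. \smallskip

Let $Q$ be a parameter ideal of $A$ and $d = \dim A > 0$. The coefficients $e_1(Q),\dots,e_d(Q)$ vanish if $A$ is Cohen-Macaulay. For other rings their signs have received much attention since Vasconcelos conjectured that $e_1(Q) < 0$ if $A$ is unmixed and not Cohen-Macaulay. This conjecture was proved in \cite{GGH}, and $e_1(Q) \le 0$ holds in every local ring \cite{GGH}, \cite{MSV}. \smallskip

Most work on the later coefficients concerns {\it almost Cohen-Macaulay} rings, those with $\depth A \ge d-1$. For these rings $e_2(Q) \le 0$, by Goto and Ozeki \cite{GO} for $d = 2$ and by McCune \cite{Mc} in general. Saikia and Saloni \cite{SS} proved $e_3(Q) \le 0$. The inequality $e_i(Q) \le 0$ for all $i \ge 1$ has been obtained only under further hypotheses. McCune assumed that the associated graded ring $G_Q(A)$ has depth at least $d-1$, and Saikia and Saloni lowered this to $d-2$. For more results in this direction see \cite{Li}, \cite{LT}. These papers leave open whether such hypotheses are needed. \smallskip

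We shall show that they are needed, and we solve the sign problem for every dimension and depth. Let $0 \le t < d$ and $\delta = d-t$. We prove that $(\varepsilon_1,\dots,\varepsilon_d) \in \{-1,0,1\}^d$ is the vector of signs of $(e_1(Q),\dots,e_d(Q))$ for a parameter ideal of a local ring of dimension $d$ and depth $t$ if and only if the following two conditions hold.\smallskip

\begin{itemize}
\item[(A)] The vector is not zero, and its first non-zero entry $\varepsilon_j$ satisfies $j \le \delta$ and $\varepsilon_j = (-1)^j$.
\item[(B)] If $j = \delta$ and some later entry is non-zero, then $\varepsilon_{\delta+1} = (-1)^\delta$, and the first non-zero $\varepsilon_i$ with $i \ge \delta+2$, if there is one, equals $(-1)^i$.
\end{itemize}\smallskip

For example, in each dimension $d \ge 4$ there is an almost Cohen-Macaulay domain with a parameter ideal $Q$ such that $e_4(Q) = 1$ and $\depth G_Q(A) = d-3$. Thus the hypothesis of Saikia and Saloni is optimal. In fact, $e_4(Q),\dots,e_d(Q)$ can be any prescribed integers. We also give a negative answer to a question of McCune on the postulation number \cite[Question 4.4]{Mc}. \smallskip

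The same methods determine the closed convex cone spanned by the vectors $(e_1(Q),\dots,e_d(Q))$. For $d \ge 3$ and $t = d-1$ it is defined by
\begin{align*}
e_2(Q) & \le 0,\\
\binom{n+1}{2}e_1(Q) - ne_2(Q) + e_3(Q) & \le 0 \quad \text{for all}\ n \ge 0.
\end{align*}
The case $n = 0$ is the inequality of Saikia and Saloni. For $t \le d-2$ the cone is the half-space $e_1(Q) \le 0$. \smallskip

Related phenomena are known for $\mm$-primary ideals of Cohen-Macaulay rings, where parameter ideals are the trivial case. There $e_3$ can be negative \cite{Na}, and Puthenpurakal \cite{Pu} showed that $e_2 = \dots = e_{d-1} = 0$ implies $(-1)^de_d \ge 0$; see also \cite{DMP}. Sally modules provide examples with alternating signs \cite{GNO}, and they are used to study the possible higher coefficients in \cite{Ub}. \smallskip

Our examples are finite algebras over a power series ring. The main observation is that every linearly presented graded module is a direct summand of the associated graded module of a module of projective dimension one. This is proved in Section 1 and combined with a convexity argument. The restrictions are proved in Section 2 by means of the cohomology of the blow-up of $Q$. They hold for all noetherian local rings, while the examples exist over every field.

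\section{Modules over a power series ring}

In this section we construct the examples needed for the main results.\smallskip

Let $k$ be a field, $R = k[X_1,\dots,X_d]$ and $S = k[[X_1,\dots,X_d]]$, and let $\nn$ be the maximal ideal of $S$. All modules are finitely generated. For a graded $R$-module $N$ put
$$K_N(z) = (1-z)^d\sum_n(\dim_kN_n)z^n.$$
For an $S$-module $M$ put $G(M) = \bigoplus_{n \ge 0}\nn^nM/\nn^{n+1}M$ and $K_M = K_{G(M)}$. We write
$$K_M(z) = \sum_{i \ge 0}c_i(M)(z-1)^i, \qquad c(M) = (c_1(M),\dots,c_d(M)).$$
The vector $c(M)$ is additive on direct sums and vanishes on free modules. We have
\begin{equation}\label{series}
\sum_{n \ge 0}\ell(M/\nn^{n+1}M)z^n = \frac{K_M(z)}{(1-z)^{d+1}}.
\end{equation}
Hence $\ell(M/\nn^nM) = \sum_{i=0}^d(-1)^ic_i(M)\binom{n+d-i-1}{d-i}$ for $n \gg 0$.\smallskip

We call $M$ a {\it bundle} if $M_\pp$ is free for all primes $\pp \neq \nn$. By local duality, $H_\nn^i(M)$ then has finite length for $i < d$. A local ring whose local cohomology has finite length below its dimension is called {\it generalized Cohen-Macaulay}.\smallskip

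If $M$ is the completion of a graded module $N$ generated in degree zero, then $G(M) \cong N$. For instance, the cokernel $\Omega$ of the map $S \to S^d$ given by $X_1,\dots,X_d$ is a bundle of depth $d-1$ with $K_\Omega = d-z$, so
$$c(\Omega) = (-1,0,\dots,0).$$

We pass from modules to rings by idealization, as in \cite[Example 3.3]{SS}, or by a variant which yields domains.

\begin{Lemma}\label{ring}
Let $M$ be an $S$-module of depth $t < d$. There is a local $S$-algebra $A$ with residue field $k$ such that $A \cong S \oplus M$ as an $S$-module. It has dimension $d$ and depth $t$, and $Q = \nn A$ is a parameter ideal with
$$(e_1(Q),\dots,e_d(Q)) = c(M).$$
If $M$ is a bundle, $A$ is generalized Cohen-Macaulay. If moreover $t > 0$, then $A$ can be chosen to be a domain.
\end{Lemma}

\begin{proof}
The idealization $S \ltimes M$ is such an algebra. For any such algebra we have $\ell(A/Q^n) = \ell(S/\nn^n)+\ell(M/\nn^nM)$ and $H_\mm^i(A) \cong H_\nn^i(M)$ for $i < d$. This proves all but the last assertion.

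A bundle $M$ of positive depth is torsion-free, say of rank $\rho$. The ring $B = S[W]/(W^{\rho+1}-X_1)$ is a local domain with residue field $k$, and $B = S \oplus F$ with $F \cong S^\rho$. Embed $M$ in $F$ and choose $0 \neq f \in S$ with $fF \subseteq M$. Then
$$(fM)^2 \subseteq f^2S \oplus f^2F \subseteq S \oplus fM.$$
Therefore $A = S \oplus fM$ is a subring of $B$, and it has the required properties.
\end{proof}

The following construction is the source of all our almost Cohen-Macaulay examples with $e_2(Q) \neq 0$.

\begin{Theorem}\label{summand}
Let $\Psi: R(-1)^r \to R^s$ be given by a matrix of linear forms, where $r \ge 1$ and $s \ge 0$, and let $N = \coker \Psi$. For every $a \ge 1$ there is a bundle $M = M(\Psi,a)$ of depth $d-1$ such that
$$G(M) \cong N \oplus R^g/Z$$
for some $g$ and some graded submodule $Z \cong (\ker\Psi)(-a)$ of $R^g$. In particular,
$$K_M(z) = g + sz^a - rz^{a+1} + (1-z^a)K_N(z).$$
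\end{Theorem}

\begin{proof}
Let $\Theta$ be the matrix obtained by stacking the scalar $r \times r$ matrices $\mu\cdot\mathrm{Id}$, where $\mu$ runs through the monomials of degree $a+1$. Let $g$ be its number of rows. Define
$$\varphi: S^r \to S^s \oplus S^g, \qquad \varphi(v) = (\Psi v,\Theta v),$$
and put $M = \coker\varphi$. The map $\varphi$ has entries in $\nn$, and it is split injective at every prime $\pp \neq \nn$. So $M$ is a bundle of projective dimension one.

We have $G(M) = (R^s \oplus R^g)/E$, where $E$ is spanned by the initial forms of the elements $\varphi(v)$. We claim that
$$E = \im\Psi \oplus \Theta(\ker\Psi).$$
Let $v \neq 0$ have initial form $v_i$, with entries of degree $i$. Then $\Theta v$ has order exactly $i+a+1$. If $\Psi v_i \neq 0$, the initial form of $\varphi(v)$ is $(\Psi v_i,0)$, because $a \ge 1$. If $\Psi v_i = 0$, the first component of this initial form is a homogeneous component of $\Psi v$, and the second is $0$ or $\Theta v_i$. This proves one inclusion. The other follows by taking $v$ homogeneous.

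Put $Z = \Theta(\ker\Psi)$. Then $K_Z = z^a(rz-s+K_N)$, and $K_M = K_N+g-K_Z$ gives the formula.
\end{proof}

For $2 \le m \le d$ and $s \ge 1$ let $\Psi_{m,s}$ be the $s \times (s+m-1)$ matrix whose $i$-th row has $X_1,\dots,X_m$ in the columns $i,\dots,i+m-1$ and zeros elsewhere.

\begin{Lemma}\label{band}
Fix $m$ and let $N = \coker\Psi_{m,s}$. Then $K_N = (1-z)^mh_s(z)$, where $h_s$ is a polynomial with non-negative coefficients. We have $h_1 = 1$,
$$h_s(1) \ge \binom{s+1}{2} \quad \text{and} \quad \lim_{s \to \infty}\frac{h_s'(1)}{h_s(1)} = \infty.$$
\end{Lemma}

\begin{proof}
Let $N'$ be the cokernel of the same matrix over $k[X_1,\dots,X_m]$. At every non-zero point with coordinates in an extension field of $k$, the matrix is in echelon form of rank $s$. Hence $N'$ has finite length, and $h_s$ is its Hilbert series. For $s = 1$ we have $N' = k$. For $0 \le i < s$, counting generators and relations gives
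\begin{align*}
\dim_kN'_i & \ge s\binom{i+m-1}{m-1} - (s+m-1)\binom{i+m-2}{m-1}\\
& = (s-i)\binom{i+m-2}{m-2} \ge s-i.
\end{align*}
This yields the bound for $h_s(1)$. Since $\dim_kN'_i \le s\binom{i+m-1}{m-1}$, the quotient $\dim_kN'_i/h_s(1)$ tends to zero for each fixed $i$. These quotients have sum $1$, so their weighted mean $h_s'(1)/h_s(1)$ tends to infinity.
\end{proof}

Put $M_{m,s} = M(\Psi_{m,s},1)$. By Theorem \ref{summand},
\begin{equation}\label{KM}
K_{M_{m,s}} = g+sz-(s+m-1)z^2+(1-z)^{m+1}h_s(z).
\end{equation}
Thus the coefficients $c_i = c_i(M_{m,s})$ are
\begin{equation}\label{coefficients}
\begin{gathered}
c_1 = -(s+2m-2), \quad c_2 = -(s+m-1), \quad c_i = 0 \ \ (3 \le i \le m),\\
c_{m+1+l} = (-1)^{m+1}h_s^{(l)}(1)/l! \quad (l \ge 0).
\end{gathered}
\end{equation}

To form suitable direct sums we use a simple convexity argument. Let $u_1,\dots,u_q$ be the standard basis of $\RR^q$ and $\varepsilon = \pm 1$. We say that a cone $C \subseteq \RR^q$ {\it approaches} $\varepsilon u_i$ if it contains a sequence of vectors $x$ with $\varepsilon x_i > 0$ along which $x_l/x_i \to 0$ for all $l < i$. Nothing is required of the later coordinates.

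\begin{Lemma}\label{convex}
Let $\Gamma$ be a submonoid of $\ZZ^q$ and $C$ the closed convex cone it spans.\par
{\rm (i)} If $C$ approaches $u_i$ and $-u_i$ for all $i > p$, then $C$ contains the linear span of $u_{p+1},\dots,u_q$.\par
{\rm (ii)} Every integral point in the interior of $C$ has a positive integral multiple in $\Gamma$.
\end{Lemma}

\begin{proof}
(i) Use descending induction on $i$. If $C$ contains the span of $u_{i+1},\dots,u_q$, we may replace the coordinates after the $i$-th in the given sequences by zero. Dividing by $|x_i|$ and passing to the limit gives $\pm u_i \in C$.

(ii) A convex set and its closure have the same interior. By Carath\'eodory's theorem, the point is therefore a non-negative combination of linearly independent elements of $\Gamma$. The coefficients are rational, and we clear denominators.
\end{proof}

\begin{Theorem}\label{one}
Let $3 \le p \le d$, and let $b_p,\dots,b_d$ be integers with $(-1)^pb_p > 0$. There is a bundle $M$ of depth $d-1$ such that $c_1(M) < 0$, $c_2(M) < 0$, $c_i(M) = 0$ for $3 \le i < p$, and $(c_p(M),\dots,c_d(M))$ is a positive multiple of $(b_p,\dots,b_d)$.
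\end{Theorem}

\begin{proof}
By (\ref{coefficients}), every non-zero direct sum of modules $M_{m,s}$ with $m \ge p-1$ satisfies the conditions on $c_1,\dots,c_{p-1}$. Let $\Gamma$ be the monoid generated by their vectors $(c_p,\dots,c_d)$, and $C$ its closed cone. We index the coordinates by $p,\dots,d$.

Let $p < i \le d$. The module $M_{i-1,1}$ gives the vector $(-1)^iu_i$. By Lemma \ref{band}, the modules $M_{i-2,s}$ with $s \to \infty$ show that $C$ approaches $(-1)^{i-1}u_i$. Hence $C$ contains the span of $u_{p+1},\dots,u_d$. It also contains $(-1)^pu_p$, which comes from $M_{p-1,1}$. So $(b_p,\dots,b_d)$ is an interior point of $C$, and Lemma \ref{convex}(ii) applies.
\end{proof}

For smaller depth we use the existence of pure resolutions, due to Eisenbud and Schreyer \cite{ES}. Given integers $a_0 < \dots < a_d$, there is a non-zero graded $R$-module of finite length whose minimal free resolution has terms $F_i = R(-a_i)^{\beta_i}$. By the Herzog-K\"uhl equations, the numbers $\beta_i$ are proportional to $\prod_{l \neq i}|a_l-a_i|^{-1}$.

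\begin{Theorem}\label{two}
Let $0 \le t \le d-2$ and let $b \in \ZZ^d$ with $b_1 < 0$. There is a bundle $M$ of depth $t$ such that $c(M)$ is a positive multiple of $b$.
\end{Theorem}

\begin{proof}
Let $\Gamma$ be the monoid of the vectors $c(M)$ of bundles of depth at least $d-2$, and $C$ its closed cone. Theorem \ref{summand} with $s = 0$ and $r = 1$ gives a bundle with $c_i = -\binom{a+1}{i}$ for all $i \ge 1$. Letting $a \to \infty$ we see that $C$ approaches every $-u_i$.

Fix $q \ge 2$ and take a pure resolution with $(a_{d-2},a_{d-1},a_d) = (0,1,q)$. The completion of $\coker(F_{d-1} \to F_{d-2})$ is a bundle of depth $d-2$ with polynomial $\beta_{d-2}-\beta_{d-1}z+\beta_dz^q$. Here
$$\frac{\beta_{d-1}}{\beta_d} = q\prod_{l < d-2}\frac{q-a_l}{1-a_l},$$
which tends to $q$ as the remaining degrees $a_l$ tend to $-\infty$. (For $d = 2$ the product is empty.) Hence $\big(0,\binom q2,\dots,\binom qd\big) \in C$. Letting $q \to \infty$ we see that $C$ approaches $u_i$ for all $i \ge 2$. Since $c(\Omega) = -u_1$, Lemma \ref{convex}(i) shows that $C$ contains the half-space $x_1 \le 0$.

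It remains to fix the depth. The $t$-th syzygy $L$ of $k$ over $S$ is a bundle of depth $t$. For a large integer $\lambda$, the vector $\lambda b-c(L)$ has negative first coordinate. By Lemma \ref{convex}(ii), $\mu(\lambda b-c(L)) = c(M')$ for some $\mu \ge 1$ and some bundle $M'$ of depth at least $d-2$. Take $M = M' \oplus L^\mu$.
\end{proof}

The last lemma of this section inserts zeros at the beginning of $c(M)$.

\begin{Lemma}\label{shift}
Let $1 \le j \le d$ and $d' = d-j+1$. Let $M'$ be a module of depth $t < d'$ over $S' = k[[X_1,\dots,X_{d'}]]$, with coefficients $c_i(M')$ computed over $S'$. There is an $S$-module $M$ of depth $t$ with $c_i(M) = 0$ for $i < j$ and
$$c_i(M) = (-1)^{j-1}c_{i-j+1}(M') \quad \text{for}\ i \ge j.$$
\end{Lemma}

\begin{proof}
The module $G(M')$ has rank $\rho = c_0(M')$ and is generated in degree zero. Choose $\rho$ elements of degree zero which are linearly independent over $k[X_1,\dots,X_{d'}]$, and lift them to $M'$. The resulting map $S'^{\,\rho} \to M'$ is injective on associated graded modules. Hence it is injective, and its cokernel $M$ satisfies $G(M) = G(M')/G(S'^{\,\rho})$. Since $t < d'$, the module $M$ has depth $t$. View it as an $S$-module killed by the last $j-1$ variables. Then $K_M = (1-z)^{j-1}(K_{M'}-\rho)$.
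\end{proof}

\section{Signs and linear inequalities}

Let $(A,\mm)$ be a noetherian local ring. The usual extension of the residue field and completion preserve dimension, depth and Hilbert coefficients. When proving restrictions we may therefore assume that $A$ is complete with infinite residue field.\smallskip

Let $I$ be an $\mm$-primary ideal and $Y = \Proj\bigoplus_{n \ge 0}I^n$. For a finitely generated $A$-module $M$ let $\cM$ be the sheaf on $Y$ associated with $\bigoplus_{n \ge 0}I^nM$. Since $Y \to \Spec A$ is an isomorphism outside $\mm$, the module $H^i(Y,\cM(n))$ has finite length for $i \ge 1$. We denote this length by $h^i(\cM(n))$.\smallskip

The next lemma is a form of the Grothendieck-Serre formula; compare \cite{Bl}. We include a proof of the version we need.

\begin{Lemma}\label{formula}
Assume that $\depth M \ge 2$. The modules $M_n = H^0(Y,\cM(n))$, $n \ge 0$, form a descending filtration of $M = M_0$ with $IM_n \subseteq M_{n+1}$ and $M_n = I^nM$ for $n \gg 0$. For all $n \ge 0$,
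$$P_{I,M}(n) = \ell(M/M_n) + \sum_{i \ge 1}(-1)^{i-1}h^i(\cM(n)).$$
\end{Lemma}

\begin{proof}
The sections of $\cM$ on the chart defined by $x \in I$ form a submodule of the localization $M_x$. Hence $H^0(Y,\cM)$ embeds in the module of sections of $M$ on the punctured spectrum, which is $M$ because $\depth M \ge 2$. Every element of $M$ is a section of $\cM$, so $M_0 = M$.

Let $\mathcal G$ be the sheaf associated with $\bigoplus I^nM/I^{n+1}M$. There are exact sequences
$$0 \to \cM(n+1) \to \cM(n) \to \mathcal G(n) \to 0$$
which identify $\cM(n+1)$ with $I\cM(n)$. Together with Serre's theorem they give the assertions on the filtration. Let $f(n)$ be the right-hand side of the formula. The long exact sequence gives $f(n+1)-f(n) = \chi(\mathcal G(n))$, which is a polynomial in $n$. So $f$ is a polynomial function for $n \ge 0$. By Serre vanishing it equals $\ell(M/I^nM)$ for $n \gg 0$.
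\end{proof}

We say that $M$ is {\it $I$-acyclic} if $H^i(Y,\cM(n)) = 0$ for all $i \ge 1$ and $n \ge 0$.\smallskip

We shall use the standard properties of superficial elements (see \cite[Chapter 1]{RV}). If $\depth M > 0$ and $x \in I$ is superficial for $M$, then $x$ is regular on $M$, we have $I^nM:_Mx = I^{n-1}M$ for $n \gg 0$, and $e_i(I,M/xM) = e_i(I,M)$ for $i < \dim M$. A parameter ideal can be generated by a superficial sequence.

\begin{Lemma}\label{step}
Let $\depth M \ge 2$ and $s = \dim M$. Let $x \in I$ be superficial for $M$, and assume that $M/xM$ is $I$-acyclic. Then $(-1)^se_s(I,M) \ge 0$. If $e_s(I,M) = 0$, then $M$ is $I$-acyclic.
\end{Lemma}

\begin{proof}
Let $\cM'$ be the sheaf attached to $M/xM$. Multiplication by $x$ gives exact sequences
$$0 \to \cM(n-1) \to \cM(n) \to \cM'(n) \to 0.$$
For $n \ge 0$, the map $H^i(Y,\cM(n-1)) \to H^i(Y,\cM(n))$ is therefore injective if $i \ge 2$ and surjective if $i = 1$. By Serre vanishing, $H^i(Y,\cM(n)) = 0$ for $i \ge 2$ and $n \ge 0$. Now Lemma \ref{formula} gives
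$$(-1)^se_s(I,M) = P_{I,M}(0) = h^1(\cM).$$
If this number is zero, the surjections show that $h^1(\cM(n)) = 0$ for all $n \ge 0$.
\end{proof}

\begin{Corollary}\label{alternate}
{\rm (i)} Let $\depth A \ge d-1$, where $d = \dim A$, and let $Q$ be a parameter ideal. If $3 \le i \le d$ and $e_l(Q) = 0$ for $3 \le l < i$, then $(-1)^ie_i(Q) \ge 0$.\par
{\rm (ii)} Let $U$ be a Cohen-Macaulay module. If $2 \le i \le \dim U$ and $e_l(I,U) = 0$ for $2 \le l < i$, then $(-1)^ie_i(I,U) \ge 0$.
\end{Corollary}

\begin{proof}
(i) Let $x_1,\dots,x_d$ be a superficial sequence generating $Q$. For $2 \le s \le d$ put $A^{(s)} = A/(x_1,\dots,x_{d-s})$. It has dimension $s$ and depth at least $s-1$, and $e_s(Q,A^{(s)}) = e_s(Q)$.

The ideal $QA^{(2)}$ is generated by two elements. So the sheaf attached to $A^{(2)}$ is the structure sheaf of a closed subscheme $Y'$ of $\mathbb P^1_A$. The module $H^1(Y',\cO_{Y'}(n))$ is a quotient of $H^1(\mathbb P^1_A,\cO(n))$, which vanishes for $n \ge 0$, and there is no higher cohomology. Thus $A^{(2)}$ is $Q$-acyclic. Apply Lemma \ref{step} successively to $A^{(3)},\dots,A^{(i)}$.

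(ii) The sheaf attached to a one-dimensional module has support finite over $\Spec A$, so such a module is $I$-acyclic. Argue as in (i), starting in dimension one.
\end{proof}

\noindent{\it Remark.} The case $i = 3$ of (i) is \cite[Theorem 3.4]{SS}. For Cohen-Macaulay rings, (ii) is due to Narita \cite{Na} if $i = 2$ and to Puthenpurakal \cite{Pu} in general.\medskip

Three known results enter the proof of the main theorem.
\begin{itemize}
\item[(a)] If $A$ is unmixed of positive dimension and $Q$ is a parameter ideal, then $e_1(Q) \le 0$, with equality only if $A$ is Cohen-Macaulay \cite[Theorem 2.1]{GGH}.
\item[(b)] If $d \ge 2$, $\depth A \ge d-1$ and $Q$ is a parameter ideal, then $e_2(Q) \le 0$, and equality implies $e_i(Q) = 0$ for $2 \le i \le d$ \cite[Theorem 3.5]{Mc}.
\item[(c)] If $U$ is a Cohen-Macaulay module of positive dimension, then $e_1(I,U) \ge 0$, and equality implies $e_i(I,U) = 0$ for $1 \le i \le \dim U$.
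\end{itemize}
For (c), let $J$ be generated by a maximal superficial sequence for $U$. Northcott's inequality for modules (see \cite[Chapter 2]{RV}) reads
$$e_1(I,U) \ge e_0(I,U)-\ell(U/IU) = \ell(IU/JU).$$
If $e_1(I,U) = 0$, then $I^nU = J^nU$ for all $n$, and $J$ is generated by a $U$-regular sequence.

\begin{Theorem}\label{main}
Let $0 \le t < d$ and $\delta = d-t$. A vector $\varepsilon \in \{-1,0,1\}^d$ is the vector of signs of $(e_1(Q),\dots,e_d(Q))$ for a parameter ideal $Q$ of a noetherian local ring of dimension $d$ and depth $t$ if and only if it satisfies conditions {\rm (A)} and {\rm (B)} of the Introduction.

The ring can be chosen finite over $k[[X_1,\dots,X_d]]$ for any given field $k$. If $\varepsilon_1 = -1$, it can be chosen generalized Cohen-Macaulay, and also a domain if $t > 0$.
\end{Theorem}

\begin{proof}
{\it Necessity.} Let $U$ be the largest ideal of $A$ of dimension less than $d$. Then $A/U$ is unmixed, and
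\begin{equation}\label{split}
\ell(A/Q^n) = \ell(A/(Q^n+U)) + \ell(U/(U \cap Q^n)).
\end{equation}
By the Artin-Rees lemma, $e_1(Q) = e_1(Q,A/U)-e_0(Q,U)$ if $U \neq 0$ has dimension $d-1$, and $e_1(Q) = e_1(Q,A/U)$ otherwise. In particular, $e_1(Q) \le 0$ by (a).

If $e_1(Q) < 0$, then (A) holds with $j = 1$. Condition (B) concerns only the case $\delta = 1$, where it follows from (b) and Corollary \ref{alternate}(i).

If $e_1(Q) = 0$, then $A/U$ is Cohen-Macaulay by (a), and $U \neq 0$ because $t < d$. The generators of $Q$ form a regular sequence on $A/U$. The relations over $A/U$ among their monomials of degree $n$ are generated by the obvious monomial relations, which lift to $A$. Hence $U \cap Q^n = Q^nU$. Put $j = d-\dim U$. By (\ref{split}),
$$e_i(Q) = 0 \ \ (1 \le i < j), \qquad e_{j+l}(Q) = (-1)^je_l(Q,U) \ \ (0 \le l \le d-j).$$
Since $H_\mm^i(U) \cong H_\mm^i(A)$ for $i < d$, we have $\depth U = t$. Thus $j \le \delta$, and (A) follows from $e_0(Q,U) > 0$. If $j = \delta$, then $U$ is Cohen-Macaulay, and (B) follows from (c) and Corollary \ref{alternate}(ii).\smallskip

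{\it Sufficiency.} By Lemma \ref{ring} it suffices to find an $S$-module $M$ of depth $t$ such that $c(M)$ has the signs $\varepsilon$, and which is a bundle if $\varepsilon_1 = -1$.

Suppose first that $\varepsilon_1 = -1$. If $\delta \ge 2$, apply Theorem \ref{two} with $b = \varepsilon$. If $\delta = 1$, condition (B) leaves three cases. The vector $(-1,0,\dots,0)$ is realized by $\Omega$. The vector $(-1,-1,0,\dots,0)$ is realized by Theorem \ref{summand} with $s = 0$ and $r = a = 1$, which gives $K_M = g-z^2$. All other vectors are realized by Theorem \ref{one}.

Now let the first non-zero entry be $\varepsilon_j$ with $j \ge 2$. Put $d' = d-j+1$ and $\varepsilon'_l = (-1)^{j-1}\varepsilon_{l+j-1}$ for $1 \le l \le d'$. Then $t < d'$ and $\varepsilon'_1 = -1$, and $\varepsilon'$ satisfies (A) and (B) for dimension $d'$ and depth $t$. Realize $\varepsilon'$ by the previous paragraph and apply Lemma \ref{shift}.
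\end{proof}

We now write down the simplest case of the construction.\medskip

\noindent{\it Example.} Let $d \ge 4$, and let $A$ and $Q$ be the domain and the parameter ideal attached to $M_{3,1}$ by Lemma \ref{ring}. Here $\Psi = (X_1\ X_2\ X_3)$. Then $\depth A = d-1$ and
$$(e_1(Q),\dots,e_d(Q)) = (-5,-3,0,1,0,\dots,0).$$
By Theorem \ref{summand}, there is an isomorphism of $R$-modules
$$G_Q(A) \cong R \oplus R/(X_1,X_2,X_3) \oplus R^g/Z.$$
The Koszul complex shows that $Z$ has projective dimension one. Hence $\depth G_Q(A) = d-3$. So the bound $d-2$ in \cite[Corollary 3.2]{SS} cannot be lowered.\medskip

\noindent{\it Example.} Let $n(Q)$ be the largest integer $n$ with $\ell(A/Q^n) \neq P_{Q,A}(n)$. McCune \cite[Question 4.4]{Mc} asked whether, for $i \le d-1$, the vanishing of $e_l(Q)$ for all $l \ge i$ implies $n(Q) < i-d$. She proved this when $\depth G_Q(A) \ge d-1$.

Let $d \ge 4$ and take the almost Cohen-Macaulay domain attached to $M_{d,1}$. By (\ref{coefficients}) we have $e_3(Q) = \dots = e_d(Q) = 0$. By (\ref{series}) and (\ref{KM}),
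$$\sum_{n \ge 0}\ell(A/Q^{n+1})z^n = \frac{g+1+z-dz^2}{(1-z)^{d+1}}+1.$$
Hence $n(Q) = 1$, and the answer is negative.\medskip

We turn to linear inequalities. The following lemma is an analogue, for the Hilbert-Samuel polynomial in dimension three, of the inequality $\ell(A/Q^n) \ge e_0(Q)\binom{n+d-1}{d}$ of Hayasaka and Hyry \cite{HH}.

\begin{Lemma}\label{inequality}
Let $d = \dim A \ge 3$ and $\depth A \ge d-1$. For every parameter ideal $Q$ and all $n \ge 0$,
$$\binom{n+1}{2}e_1(Q) - ne_2(Q) + e_3(Q) \le 0.$$
\end{Lemma}

\begin{proof}
Factoring out superficial elements we may assume that $d = 3$. The assertion then says that $P_{Q,A}(n) \ge e_0(Q)\binom{n+2}{3}$. The blow-up $Y$ of $Q$ is closed in $\mathbb P^2_A$, so $H^i(Y,\cO_Y(n)) = 0$ for $i \ge 2$ and $n \ge 0$. By Lemma \ref{formula},
$$P_{Q,A}(n) \ge \ell(A/A_n), \quad \text{where}\ A_n = H^0(Y,\cO_Y(n)).$$

Let $G'$ be the image of $G_Q(A)$ in $\bigoplus_{l \ge 0}A_l/A_{l+1}$. It is a graded quotient of $A[T_1,T_2,T_3]$, and it agrees with $G_Q(A)$ in large degrees. The ideals generated by the terms of a composition series of $G'_0$ give a filtration of $G'$. Its factors are cyclic modules over $(A/\mm)[T_1,T_2,T_3]$, generated in degree zero. Each factor is free or has dimension less than three. Comparing multiplicities, we see that exactly $e_0(Q)$ factors are free. Hence
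$$\ell(A_l/A_{l+1}) \ge \ell(G'_l) \ge e_0(Q)\binom{l+2}{2}.$$
Summing over $0 \le l < n$ gives the assertion.
\end{proof}

\begin{Theorem}\label{cone}
Let $d \ge 3$ and $0 \le t < d$. Let $C_{d,t} \subseteq \RR^d$ be the closed convex cone spanned by the vectors $(e_1(Q),\dots,e_d(Q))$ of all parameter ideals in local rings of dimension $d$ and depth $t$.\par
{\rm (i)} If $t \le d-2$, then $C_{d,t}$ is the half-space $x_1 \le 0$.\par
{\rm (ii)} The cone $C_{d,d-1}$ is defined by
$$x_2 \le 0, \qquad \binom{n+1}{2}x_1-nx_2+x_3 \le 0 \quad (n = 0,1,2,\dots).$$
In both cases, every integral point in the interior has a positive multiple which is realized in a generalized Cohen-Macaulay ring of dimension $d$ and depth $t$. The ring can be taken to be a domain if $t > 0$.
\end{Theorem}

\begin{proof}
For $t \le d-2$ all assertions follow from $e_1(Q) \le 0$, Theorem \ref{two} and Lemma \ref{ring}.

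Let $t = d-1$. The inequalities hold by (b) and Lemma \ref{inequality}. Let $\Gamma$ be the monoid generated by $c(\Omega)$ and the vectors $c(M(\Psi,a))$, and $C$ its closed cone. By Lemmas \ref{ring} and \ref{convex}(ii), it suffices to show that $C$ contains every solution of the inequalities.

For fixed $m$, the coefficients $c_1$ and $c_2$ of $M_{m,s}$ grow linearly in $s$, whereas $h_s(1)$ grows at least quadratically. Let $4 \le i \le d$. By (\ref{coefficients}) and Lemma \ref{band}, the modules $M_{i-1,s}$ and $M_{i-2,s}$ show that $C$ approaches $(-1)^iu_i$ and $(-1)^{i-1}u_i$. Thus $C$ contains the span of $u_4,\dots,u_d$. We may write $C = C' \times \RR^{d-3}$ for a closed convex cone $C' \subseteq \RR^3$.

We claim that $C'$ contains
$$w_a = -\Big(1,\ a,\ \binom a2\Big) \quad \text{for all integers}\ a \ge 0.$$
The vector $w_0$ comes from $\Omega$. For $a \ge 1$ take $M = M(\Psi_{3,s},a)$. By Theorem \ref{summand} and Lemma \ref{band},
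$$K_M \equiv g+sz^a-(s+2)z^{a+1} \pmod{(z-1)^4}.$$
Hence $(c_1(M),c_2(M),c_3(M))/s$ tends to $w_a$ as $s \to \infty$. This proves the claim. It follows that $C'$ also contains $w_\infty = (0,0,-1) = \lim w_a/\binom a2$.

Let $x \in \RR^3$ satisfy the inequalities. Letting $n \to \infty$ gives $x_1 \le 0$. If $x_1 = 0$, then $x_2 = 0$ and $x_3 \le 0$, so $x$ is a non-negative multiple of $w_\infty$. Otherwise we may assume that $x_1 = -1$. Choose $n \ge 0$ with $n \le -x_2 \le n+1$. Some convex combination $w$ of $w_n$ and $w_{n+1}$ has the same first two coordinates as $x$. The $n$-th inequality is an equality at $w_n$ and $w_{n+1}$, hence at $w$. Therefore $x-w$ is a non-negative multiple of $w_\infty$, and $x \in C'$.
\end{proof}

For the coefficients after the third there is no need to pass to a multiple.

\begin{Corollary}\label{integers}
Let $d \ge 4$ and let $b_4,\dots,b_d$ be arbitrary integers. There is a generalized Cohen-Macaulay domain of dimension $d$ and depth $d-1$ with a parameter ideal $Q$ such that $e_i(Q) = b_i$ for $4 \le i \le d$.
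\end{Corollary}

\begin{proof}
Let $\Gamma'$ be the projection of the above monoid $\Gamma$ to the last $d-3$ coordinates. Its closed cone is $\RR^{d-3}$. If $\gamma \in \Gamma'$, then $-\mu\gamma \in \Gamma'$ for some $\mu \ge 1$ by Lemma \ref{convex}(ii). Adding $(\mu-1)\gamma$ gives $-\gamma \in \Gamma'$. So $\Gamma'$ is a group. It contains the vectors $(-1)^iu_i$ coming from $M_{i-1,1}$, whence $\Gamma' = \ZZ^{d-3}$. Take a direct sum which realizes $(b_4,\dots,b_d)$, add a copy of $\Omega$ so that it is non-zero, and apply Lemma \ref{ring}.
\end{proof}

\noindent{\it Remark.} For $k = \mathbb C$ and $d \ge 3$, the above examples of depth $d-1$ can be replaced by normal domains with the same $e_1,\dots,e_d$. We use a theorem of Evans and Griffith \cite{EG}: given a graded module $L \neq 0$ of finite length over $T = \mathbb C[X_1,\dots,X_{d+2}]$, there is a graded normal domain $T/\pp$ of dimension $d$ and depth $d-1$ whose $(d-1)$-st local cohomology is $L$, up to a shift.

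Let $M$ be a non-zero direct sum of copies of $\Omega$ and of modules $M(\Psi,a)$. Each row of its presentation matrix is homogeneous, so $L = H_\nn^{d-1}(M)$ can be graded. Let $X_{d+1}$ and $X_{d+2}$ act on $L$ as zero, and let $A$ be the completion of the corresponding ring $T/\pp$. It is a normal domain by excellence. Since $\Ann_AL$ is $\mm$-primary, prime avoidance gives a system of parameters $x_i \in X_i+\Ann_AL$, $1 \le i \le d$. Make $A$ a finite $S$-algebra by $X_i \mapsto x_i$. Then $A$ and $M$ have projective dimension one over $S$, and $\Ext^1_S(A,S) \cong \Ext^1_S(M,S)$ by local duality. The transposes of their presentation matrices thus present the same module, so $A$ and $M$ are isomorphic up to free summands. Hence $e_i(\nn A) = c_i(M)$ for $1 \le i \le d$.

\end{document}
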